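\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sS}{{\mathfrak S}}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sU}{{\mathfrak U}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\bun}{{\mathfrak Bun}}
\newcommand{\dt}{\bullet}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}

\begin{document}

\title[The motive of the stack of $G$-bundles]
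{The motive of the stack of $G$-bundles via the maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Arapura and Dhillon for the
relative Andr\'e motive of the stack of $G$-bundles over the universal
curve. In each degree, the cohomology of the stack embeds in that of an
explicit smooth projective family, and there the Atiyah--Bott map is
visibly a correspondence.
\end{abstract}

\maketitle

Let $G$ be a split semisimple group, and let $\bun_G$ be the stack of
$G$-bundles on a smooth projective curve. By the work of Atiyah and Bott
\cite{AB}, the rational cohomology of each component of $\bun_G$ is
freely generated by K\"unneth components of characteristic classes of
the universal bundle. Arapura and Dhillon \cite{AD} lifted this to an
isomorphism of Andr\'e motives over the moduli stack $\M_g$ of curves.
The purpose of this note is to give a simpler proof of their theorem
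(theorem \ref{thm:main}).

The difficulty is that $\bun_G$ is not a projective variety. In
\cite{AD} this is met with general machinery. Relative motives are shown
to form a semisimple Tannakian category, a complex of motives is attached
to a stack by simplicial resolution and compactification, and K\"unneth
maps and cup products are then needed on these complexes. We replace all
of this by one observation: $H^i(\bun_G)$ injects into $H^i(Y)$, where
$Y$ is a finite disjoint union of products of copies of the curve and of
projective spaces (proposition \ref{prop:torus}). Its proof is the
Jacobian criterion for the invariants of the Weyl group. Every product
and correspondence can then be formed on $Y$, and the only theorem about
motives that we need is Andr\'e's, over a field. No result of \cite{AD}
is used. The Atiyah--Bott formula is also proved rather than quoted,
with one fibration in place of the Poincar\'e series and the trigraded
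spectral sequence of \cite{AD}. The proof ends in section
\ref{sec:moduli}. Simplicial resolutions appear only in section
\ref{sec:comparison}, where we check that the definitions of \cite{AD}
give the same objects as ours.

Several ingredients are borrowed. Proposition \ref{prop:gauge} is the
description of $\bun_G$ due to Atiyah--Bott and Teleman \cite{teleman},
proved here with parameters by Kuranishi's argument. The proof of theorem
\ref{thm:AB} is Thom's method \cite{thom}; compare \cite[\S 2]{AB} and
\cite{DN}. Restriction to torus bundles of all degrees, together with the
Jacobian argument, was used by Heinloth and Schmitt \cite[\S 3.1]{HS} to
show that the Atiyah--Bott classes are independent. Our contribution is
to carry out this restriction on a projective family over $\M_g$, and to
notice that the motivic theorem then follows formally. In other
directions, \cite{HS} and Gaitsgory--Lurie (see \cite{gaitsgory}) give
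much longer algebraic proofs of the cohomological formula which are valid
in positive characteristic, and Liu and Schaffhauser \cite{LS} compute
the variation of Hodge structure for reductive groups. For vector
bundles, Hoskins and Pepin Lehalleur \cite{HPL} obtain a finer formula in
Voevodsky's category by approximating the stack with Quot schemes.

\section{Stacks of Bundles}

Throughout, $\kappa$ is a subfield of $\C$, and $\sS=[S/\Gamma]$ is a
geometrically connected quotient of a smooth $\kappa$-variety by a finite
group. We fix a smooth projective family $C\to\sS$ of geometrically
connected curves of genus $g$. The main example is the universal curve
over $\M_g$, with $S$ a moduli space of curves with level structure.

Stacks are Artin stacks, locally of finite type, and cohomology is
singular cohomology with rational coefficients. The weak homotopy type of
a complex stack is that of the nerve of a presentation. It depends only
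on the underlying topological stack, and for a quotient it is the Borel
construction \cite{noohi}. Given $\pi:\sX\to\sS$, we write $R^i\pi_*\Q$
for the $\Gamma$-equivariant sheaf on $S(\C)$ associated to
$B\mapsto H^i(\sX_B)$.

Let $G$ be a split connected semisimple group over $\kappa$, with maximal
torus $T=\Gm^r$ and Weyl group $W$. The stack $\bun_G$ of $G$-bundles on
$C/\sS$ is smooth over $\sS$ and has affine diagonal \cite{behrend}. It
is the disjoint union of open substacks $\bun_G^c$ indexed by the
topological type $c\in\pi_1(G)$. Here $\pi_1(G)$ is the quotient of
$\Z^r$ by the coroot lattice, a finite group. The bundle induced from a
$T$-bundle $(L_1,\ldots,L_r)$ has as its type the class of
$(\deg L_1,\ldots,\deg L_r)$.

Let $B$ be a point or a small ball in $S(\C)$, and trivialize
$C_B\cong\Sigma\times B$ as a smooth family of surfaces. Let
$\Map^c(\Sigma,BG)$ be the component of the mapping space which
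classifies bundles of type $c$.

\begin{prop}\label{prop:gauge}
The restriction $\bun^c_{G,B}$ is weakly equivalent to
$\Map^c(\Sigma,BG)$, compatibly with the universal bundles.
\end{prop}

\begin{proof}
Fix a $C^\infty$ bundle $E_0$ of type $c$ on $\Sigma$. Let $\cG$ be its
group of automorphisms of Sobolev class $L^2_3$. Let $\cA$ be the space
of pairs $(b,\bar\partial)$, where $b\in B$ and $\bar\partial$ is a
$(0,1)$-connection of class $L^2_2$ on $E_0$ for the complex structure of
$C_b$. This is a bundle of affine Hilbert spaces over $B$, on which $\cG$
acts smoothly. We claim that the topological stack underlying
$\bun^c_{G,B}$ is $[\cA/\cG]$.

Cover a smooth atlas of $\bun^c_{G,B}$ by balls, and let $V$ be their
disjoint union. The bundle $E$ on $\Sigma\times V$ is $C^\infty$
isomorphic to $E_0\times V$, so its holomorphic structure gives a smooth
map $a:V\to\cA$ over $B$. Consider
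\[
\mu:\cG\times V\to\cA,\qquad (u,v)\mapsto u\cdot a(v).
\]
This is surjective, because $(0,1)$-connections on a curve are integrable
\cite[\S\S 5, 14]{AB} and holomorphic bundles are algebraic. Along the
fibre over $b$, its derivative at $(1,v)$ is
\[
(-\bar\partial,\,da):\Omega^0(\ad E_v)\oplus T_vV_b\to
\Omega^{0,1}(\ad E_v).
\]
The kernel and cokernel of $\bar\partial$ are $H^0(\ad E_v)$ and
$H^1(\ad E_v)$. The map induced by $da$ to this cokernel is the
Kodaira--Spencer map of an atlas, so it is onto. Since $V\to B$ is a
submersion, so is $\mu$. Its fibres have dimension
$\dim V_b+\chi(\ad E_v)$, as do those of $V\to\bun^c_{G,B}$. Thus the
natural continuous map
\[
V\times_{\bun^c_{G,B}}V\longrightarrow(\cG\times V)\times_{\cA}V
\]
goes between manifolds of the same dimension. It is bijective by elliptic
regularity and GAGA, hence a homeomorphism by invariance of domain. So
the groupoid presenting $\bun^c_{G,B}$ is the pullback of the action
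groupoid along $a$. As $\mu$ has local sections, the claim follows. The
universal bundle becomes $[(E_0\times\cA)/\cG]$.

Since $\cA$ is contractible, $[\cA/\cG]$ has the homotopy type of $B\cG$.
By approximation, we may replace $\cG$ by the group of continuous
automorphisms. The equivariant maps $E_0\to EG$ form a contractible
principal bundle for this group over $\Map^c(\Sigma,BG)$
\cite[2.4]{AB}, and this gives the result.
\end{proof}

\section{Motives over a Base}\label{sec:relative}

For a field $k\subset\C$, let $M_A(k)$ be Andr\'e's category of motives.
It is built from smooth projective $k$-varieties and motivated
correspondences, which include the algebraic correspondences and the
K\"unneth projectors. Andr\'e's theorem \cite[0.4, \S 4]{andre} says that
$M_A(k)$ is semisimple abelian, and that its Betti realization is exact
and faithful.

Let $X$ and $X'$ be smooth and projective over $\sS$. A \emph{relative
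motivated correspondence} between them is a map between their local
systems of cohomology on $\sS(\C)$ whose stalk at each point
$s\in\sS(k)$, for $\kappa\subset k\subset\C$, is motivated over $k$.
Adjoining Tate twists, sums and images of projectors gives the tensor
category $M_A(\sS)$. It contains the K\"unneth summands $h^i(X/\sS)$. An
object $M$ has a local system $H(M)$ and fibres $M_s\in M_A(k)$. By
construction, a morphism $M\to M'$ is a map $H(M)\to H(M')$ whose stalks
come from morphisms $M_s\to M'_s$.

\begin{lemma}\label{lemma:image}
Let $u:M\to Q$ and $u':M'\to Q$ be morphisms in $M_A(\sS)$ which are
injective on local systems and have the same image in $H(Q)$. Then there
is a unique isomorphism $v:M\to M'$ with $u'v=u$.
\end{lemma}

\begin{proof}
There is a unique such isomorphism $v$ of local systems. Let
$s\in\sS(k)$. By exactness and faithfulness, $\ker u'_s$ and the
composite $M_s\to Q_s\to\operatorname{coker}u'_s$ both vanish. So $u_s$
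factors through $u'_s$, which means that $v_s$ is motivated. The same
applies to $v^{-1}$.
\end{proof}

\section{The Motive of a Stack}

Let $\pi:\sX\to\sS$ be a stack for which $R^i\pi_*\Q$ is a local system
with stalks $H^i(\sX_s)$. A \emph{test family} is an $\sS$-morphism
$f:Y\to\sX$ with $Y$ smooth and projective over $\sS$. It is
\emph{detecting} in degree $i$ if $f^*$ is injective on $R^i\pi_*\Q$.

\begin{defn}\label{defn:motive}
Suppose that $\sX$ has a detecting family in degree $i$. Its motive
$h^i(\sX/\sS)$ is an object $M$ of $M_A(\sS)$ with an isomorphism
$\phi:H(M)\to R^i\pi_*\Q$, such that $f^*\phi$ is a morphism
$M\to h^i(Y/\sS)$ for every test family $f:Y\to\sX$.
\end{defn}

If the motive exists, it is unique up to a unique isomorphism compatible
with $\phi$, by lemma \ref{lemma:image} applied to a detecting family.
For smooth projective $\sX$ it is the usual one. Any construction with
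realization $R^i\pi_*\Q$ which is compatible with pullback must produce
this object. We verify this for the construction of \cite{AD} in
proposition \ref{prop:comparison}.

\section{Motive of the stack of bundles}\label{sec:moduli}

\subsection{The classifying space}

By Borel's theorem \cite{borel},
\[
H^*(BG)=\Q[t_1,\ldots,t_r]^W=\Q[P_1,\ldots,P_r],
\]
where the $t_l$ are the first Chern classes on $BT$, and the $P_j$ are
algebraically independent homogeneous polynomials. Their degrees $d_j$
are at least $2$, because $G$ is semisimple. We scale the $P_j$ so that
they come from integral classes, and regard their span as the realization
of the motive $N=\bigoplus_j\Q(-d_j)$.

Each $P_j$ is the $W$-average of a rational combination of $d_j$th powers
of weights. It is therefore a rational combination of the classes
$\mathrm{ch}_{d_j}$ of representations of $G$. So $P_j(E)$ is an
algebraic class for every $G$-bundle $E$ on a smooth projective variety.
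Moreover $(\PP^i)^r\to BT\to BG$ is detecting in degree $i$. Hence
\begin{equation}\label{eq:BG}
h^*(BG\times\sS/\sS)=\Sym(N).
\end{equation}

\subsection{The Atiyah--Bott map}

Put
\[
A=\Sym(N)\otimes\textstyle\bigwedge\bigl(N\otimes h^1(C/\sS)^*\bigr)
\otimes\Sym(N(1)),
\]
where the powers are those which realize to the ordinary symmetric and
exterior powers. We grade $A$ by weight, so that the $j$th summand of $N$
contributes in degrees $2d_j$, $2d_j-1$ and $2d_j-2$. These are positive,
so each $A^i$ is an object of $M_A(\sS)$.

Let $\pi:\sX\to\sS$ be any stack, and $E$ a $G$-bundle on
$C\times_\sS\sX$. Slant product with the classes $P_j(E)$ gives maps
$H(N\otimes h^n(C/\sS)^*)\to R^*\pi_*\Q$ for $n=0,1,2$. By cup product,
these extend to a map of sheaves of graded algebras
\[
\Phi_E:H(A)\to R^*\pi_*\Q,
\]
which commutes with pullback in $\sX$. To describe it over $B$, choose a
basis $e_1,\ldots,e_{2g}$ of $H^1(\Sigma,\Z)$, and let $\omega$ be the
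orientation class. Then $H(A)$ is the free algebra
$\Q[\alpha_j,\gamma_j]\otimes\bigwedge(\beta_{jm})$, and the images of
its generators are given by
\begin{equation}\label{eq:kunneth}
P_j(E)=\alpha_j+\sum_m\beta_{jm}e_m+\gamma_j\omega .
\end{equation}
We write $\Phi$ for the map attached to the universal bundle over
$\pi:\bun^c_G\to\sS$.

\begin{thm}[Atiyah--Bott, in families]\label{thm:AB}
The map $\Phi$ is an isomorphism, and the stalks of $R^*\pi_*\Q$ are the
cohomology groups of the fibres of $\pi$.
\end{thm}

\begin{proof}
By proposition \ref{prop:gauge}, applied to balls and to points, it is
enough to show that the classes in \eqref{eq:kunneth} freely generate the
cohomology of $\Map^c(\Sigma,BG)$.

Let $K=\prod_jK(\Z,2d_j)$. Homotopy classes of maps from a CW complex $X$
to $\Map(\Sigma,K)$ are elements of
$\bigoplus_jH^{2d_j}(\Sigma\times X,\Z)$. So by the K\"unneth formula,
\[
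\Map(\Sigma,K)\simeq\prod_j
K(\Z,2d_j)\times K(\Z,2d_j-1)^{2g}\times K(\Z,2d_j-2).
\]
This space is simply connected, as $d_j\ge2$. Its rational cohomology is
freely generated by the fundamental classes, that is, by the K\"unneth
components of the evaluation map.

The $P_j$ define a map $BG\to K$, which we turn into a fibration with
fibre $F$. It is a rational cohomology isomorphism of simply connected
spaces of finite type, so $F$ has finite homotopy groups \cite{serre}. By
induction on the cells of $\Sigma$, so does every component of
$\Map(\Sigma,F)$. These components therefore have the rational cohomology
of a point \cite{serre}. The fibre of
\[
\Map^c(\Sigma,BG)\to\Map(\Sigma,K)
\]
is one such component, because the base is simply connected. Hence this
map is an isomorphism on rational cohomology. It pulls the fundamental
classes back to the classes in \eqref{eq:kunneth}.
\end{proof}

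\subsection{Restriction to the torus}

Fix $i$. For $\lambda\in\Z^r$, write $\lambda_l=p_l-q_l$ with
$p_l\ge2g$ and $q_l\ge0$, and set
\[
Y_\lambda=\prod_{l=1}^r\bigl(C^{p_l+q_l}\times\PP^i\bigr),
\]
with all products taken over $\sS$. The $l$th factor parametrizes points
$x_\nu,y_\nu$ of the curve, and gives a line bundle
\[
L_l=\OO(x_1+\cdots+x_{p_l}-y_1-\cdots-y_{q_l})\boxtimes\OO_{\PP^i}(1)
\]
of degree $\lambda_l$ on $C\times_\sS Y_\lambda$. When $\lambda$ has
class $c$, the $G$-bundle induced from $(L_1,\ldots,L_r)$ defines a test
family $f_\lambda:Y_\lambda\to\bun^c_G$.

\begin{prop}\label{prop:torus}
A finite disjoint union of the families $f_\lambda$ is detecting in
degree $i$.
\end{prop}

\begin{proof}
By theorem \ref{thm:AB}, we may work on one complex fibre. Since
$H(A^i)$ has finite dimension, it suffices to show that no nonzero
$z\in H(A^i)$ is killed by all the maps $f_\lambda^*\Phi$. Write
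\[
c_1(L_l)=t_l+\sum_m\theta_{lm}e_m+\lambda_l\omega .
\]

We first check that $\Q[t]\otimes\bigwedge(\theta)\to H^*(Y_\lambda)$ is
injective in degree $i$. The class of the diagonal of $\Sigma$ shows that
$\theta_{lm}=\sum_\nu\pm\,\mathrm{pr}_\nu^*e'_m$ on $C^{p_l+q_l}$, where
$(e'_m)$ is the Poincar\'e dual basis. The product
$\theta_{l1}\cdots\theta_{l,2g}$ is nonzero, since
$\mathrm{pr}_1^*e'_1\cdots\mathrm{pr}_{2g}^*e'_{2g}$ occurs in it with
coefficient $\pm1$. Every nonzero ideal of an exterior algebra contains
the top product, so $\bigwedge(\theta)$ injects into
$H^*(\prod_lC^{p_l+q_l})$. In degrees at most $i$, $H^*(Y_\lambda)$ is a
polynomial ring over this algebra in the hyperplane classes. Each $t_l$
differs from the $l$th hyperplane class by an element of the coefficient
algebra, and injectivity follows.

Now regard $t,\theta,\lambda$ as free variables, of degrees $2,1,0$.
Expanding $P_j(c_1(L_1),\ldots,c_1(L_r))$ by Taylor's formula, we see
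that $f_\lambda^*\Phi$ is obtained by specializing $\lambda$ in the
homomorphism $\psi:H(A)\to\Q[t,\lambda]\otimes\bigwedge(\theta)$ given by
\[
\alpha_j\mapsto P_j(t),\qquad
\beta_{jm}\mapsto\sum_l\frac{\partial P_j}{\partial t_l}\,\theta_{lm},
\qquad
\gamma_j\mapsto\sum_l\frac{\partial P_j}{\partial t_l}\,\lambda_l
+Q_j(t,\theta).
\]
Here $Q_j$ comes from the second order term, and does not involve
$\lambda$. The $P_j$ are algebraically independent, so $\Q[\alpha]$
embeds in the field $\Q(t)$, and the Jacobian matrix
$(\partial P_j/\partial t_l)$ is invertible over this field. Thus $\psi$
is the restriction of a homomorphism of $\Q(t)$-algebras
\[
\Q(t)[\gamma]\otimes\textstyle\bigwedge(\beta)\longrightarrow
\Q(t)[\lambda]\otimes\bigwedge(\theta).
\]
This is an isomorphism, since we can solve first for $\theta$ and then
for $\lambda$. Therefore $\psi(z)$ is a nonzero polynomial in $\lambda$,
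with coefficients in the degree $i$ part of
$\Q[t]\otimes\bigwedge(\theta)$. The vectors of class $c$ form a coset of
a subgroup of finite index in $\Z^r$, so they are Zariski dense. Hence
$\psi(z)$ is nonzero at one of them.
\end{proof}

\subsection{The motive}

We can now prove the theorem of Arapura and Dhillon.

\begin{thm}\label{thm:main}
For every $c\in\pi_1(G)$, the motives $h^i(\bun^c_G/\sS)$ exist, and the
Atiyah--Bott map is an isomorphism of graded motives over $\sS$
\[
h^*(BG\times\sS/\sS)\otimes
\textstyle\bigwedge\bigl(N\otimes h^1(C/\sS)^*\bigr)\otimes\Sym(N(1))
\;\cong\;h^*(\bun^c_G/\sS).
\]
In particular, this holds for the universal curve over $\M_g$.
\end{thm}

\begin{proof}
The left side is $A$, by \eqref{eq:BG}. We check that $(A^i,\Phi)$
satisfies definition \ref{defn:motive}. By theorem \ref{thm:AB}, $\Phi$
is an isomorphism of local systems, and by proposition \ref{prop:torus}
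there is a detecting family. Any test family $f:Y\to\bun^c_G$ is given by
a bundle $E$ on $C\times_\sS Y$, and $f^*\Phi=\Phi_E$. This map is
composed of the algebraic correspondences $P_j(E)$ from $C$ to $Y$, and
of cup products on $Y$, which are pullbacks along diagonals. So it is a
morphism $A^i\to h^i(Y/\sS)$.
\end{proof}

The motive of the whole of $\bun_G$ is a sum of $|\pi_1(G)|$ copies of
this one. The formula of \cite{AD} is likewise to be read on one
component, and the shifts appearing in it record our grading.

\begin{cor}
The map $\Phi$ is an isomorphism of variations of Hodge structure. In
particular $H^i(\bun_G)$ is pure of weight $i$, and the Torelli group
acts trivially on it.
\end{cor}

\begin{proof}
For a detecting family, $f^*$ and $f^*\Phi$ are injective morphisms of
mixed Hodge structures on each fibre, with the same image in $H^i(Y_s)$.
The monodromy of $H(A)$ factors through its action on $H^1(\Sigma)$.
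\end{proof}

\section{Comparison with the Simplicial Construction}
\label{sec:comparison}

It remains to match our definitions with those of \cite{AD}.

\subsection{Correspondences}

In \cite{AD}, $S$ is geometrically connected with a point
$s\in S(\kappa)$. Let $Z\to S$ be the pullback of $X\times_\sS X'$, and
$\bar Z$ an equivariant smooth projective compactification. The
correspondences used there are the restrictions of $\Gamma$-invariant
motivated classes on $\bar Z$. These satisfy the condition of section
\ref{sec:relative}, because pullback and pushforward preserve motivated
classes. For the converse we argue as in \cite[\S 5]{andre}. By the
theorem of the fixed part \cite[4.1.1]{deligne}, the monodromy invariants
in $H^*(Z_s)$ are the realization of the image of
$h(\bar Z)^\Gamma\to h(Z_s)$. A motivated class in this image lifts,
since $M_A(\kappa)$ is semisimple. So our category is that of the strict
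motives of \cite{AD}. Their general motives are given over dense open
substacks of $\sS$, and are isomorphic once they are so over a common
one.

\subsection{Stacks}

Call a simplicial scheme $U_\dt$ over $k\subset\C$ \emph{compactified} if
it is given as $X_\dt-D_\dt$, with each $X_p$ smooth projective and $D_p$
a strict normal crossing divisor. We recall two facts from
\cite[\S\S 6.2, 8.1, 8.3]{deligne}. Only the terms with $p\le i+1$ affect
$H^i$, so one may truncate there.

\begin{enumerate}
\item The weight spectral sequence has $E_2=\Gr^WH^*(U_\dt)$. Its $E_1$
terms are sums of Tate twisted cohomology groups of the $X_p$ and of
intersections of components of the $D_p$. The differential $d_1$, and the
maps induced by morphisms of pairs, are combinations of pullbacks and
Gysin maps. Consequently $\Gr^WH^i(U_\dt)$ is an object of $M_A(k)$,
functorial in the pair.
\item A simplicial scheme with separated terms of finite type has a
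compactified resolution. This does not change cohomology, even after base
change. It can be chosen so that finitely many given maps to compactified
simplicial schemes become morphisms of pairs.
\end{enumerate}

Over a dense open substack of $\sS$, Arapura and Dhillon choose a
relatively compactified $\epsilon:U_\dt\to\sX$ inducing an isomorphism on
$i$th direct images. They take the motive of $\sX$ in degree $i$ to be
the relative motive $M$ given by (1).

\begin{prop}\label{prop:comparison}
Suppose that $\sX$ has affine diagonal and has a motive in the sense of
definition \ref{defn:motive}, as is the case for $\bun^c_G$ and
$BG\times\sS$. Then $M\cong h^i(\sX/\sS)$ over this open substack, for
every choice of $U_\dt$.
\end{prop}

\begin{proof}
Let $f:Y\to\sX$ be detecting, and put $\rho=f^*(\epsilon^*)^{-1}$. By
lemma \ref{lemma:image}, it suffices to show that $H^i(U_\dt)$ is pure on
each fibre and that $\rho$ is a morphism $M\to h^i(Y/\sS)$. These are
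pointwise conditions, so we may assume that $\sS=\Spec k$.

Let $Z_\dt=U_\dt\sqcup Y$. The kernel of $H_i(Z_\dt)\to H_i(\sX)$ has
finite dimension, so it already dies in an open substack $\sU\subset\sX$
of finite type containing the image of $Z_\dt$. Dually, the image of
\[
\sigma:H^i(\sU)\to H^i(Z_\dt)=H^i(U_\dt)\oplus H^i(Y)
\]
equals that of $H^i(\sX)$, which is the graph of $\rho$.

By (2), choose a resolution $V_\dt\to\sU$ of the nerve of an affine
atlas, and then a resolution $Z'_\dt$ of $Z_\dt\times_\sU V_\dt$ with
morphisms of pairs $Z_\dt\leftarrow Z'_\dt\to V_\dt$. The left arrow is
an isomorphism on cohomology, by descent. So $\sigma$ is a morphism of
mixed Hodge structures, and $\Gr^W\sigma$ is motivated by (1). The first
statement shows that the injection $\rho$ is a morphism of mixed Hodge
structures, so $H^i(U_\dt)$ is pure. The second then shows that the graph
of $\rho$ is a submotive of $M\oplus h^i(Y)$. It projects isomorphically
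onto $M$, so $\rho$ is motivated.
\end{proof}

\end{document}
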